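\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\ch}{ch}

\title{On the size and order of triangle-free graphs with positive Lin--Lu--Yau curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected triangle-free graph with Lin--Lu--Yau Ricci curvature at least $\kappa_0>0$ on every edge. Gamlath, Liu, Lu and Yuan conjectured that
\[
|V(G)|\le 2^{2/\kappa_0}.
\]
We prove this for every $\kappa_0\le 10^{-7}$, and hence for all but finitely many graphs. For every $\kappa_0>0$ we prove the corresponding bound on the number of edges,
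\[
e(G)\le \Delta(G)\,2^{2/\kappa_0-1},
\]
and we prove the conjecture when $G$ is regular or has minimum degree at least $4/(3\kappa_0)$. In each case the hypercubes are the only extremal graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}
Positive Ricci curvature limits the size of a space. By Bishop's comparison theorem~\cite{BC}, a complete Riemannian manifold whose Ricci curvature is at least that of the round sphere of the same dimension has at most the volume of that sphere. Ollivier~\cite{Ollivier} used optimal transport to define the Ricci curvature of a Markov chain, and he asked for volume comparison theorems in this setting~\cite[Problem~L]{OllivierSurvey}. Early results in this direction are due to Paeng~\cite{Paeng} and to Benson, Ralli and Tetali~\cite{BRT}.

We work with the variant of Ollivier's curvature due to Lin, Lu and Yau~\cite{LLY}. Let $m_x^\alpha$ be the distribution of one step of the random walk that stays at $x$ with probability $\alpha$ and otherwise moves to a uniformly random neighbor. The \emph{Lin--Lu--Yau curvature} of an edge $xy$ is
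\[
\kappa(x,y)=\lim_{\alpha\to1}\frac{1-W_1(m_x^\alpha,m_y^\alpha)}{1-\alpha},
\]
where $W_1$ is the transportation distance for the graph metric. A connected locally finite graph with curvature at least $\kappa_0>0$ on every edge has diameter at most $2/\kappa_0$~\cite{LLY}, and so it is finite. Its order is not bounded in terms of $\kappa_0$, as complete graphs show, and it is natural to exclude a minor or a subgraph. Under minimum degree conditions, the order of positively curved graphs was bounded by Lu and Wang~\cite{LuWang} for planar graphs, by Song~\cite{Song} for graphs with no $K_t$ minor, and by Esperet and Semaan~\cite{ES} for graphs with no $K_{s,t}$ minor.

When short odd cycles are excluded, the part of the round sphere is played by the hypercube $Q_d$, which has $2^d$ vertices and curvature $2/d$ on every edge~\cite{LLY}.

\begin{thm}[Gamlath, Liu, Lu and Yuan~\cite{GLLY}]\label{thm:GLLY}
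Let $G$ be a connected graph with no subgraph $C_3$ or $C_5$ such that $\kappa(x,y)\ge\kappa_0>0$ for every edge $xy$. Then $|V(G)|\le 2^{2/\kappa_0}$, with equality if and only if $G\cong Q_d$ and $\kappa_0=2/d$ for some $d\ge1$.
\end{thm}

The same authors conjectured that it is enough to exclude triangles.

\begin{conj}[{\cite[Conjecture~1]{GLLY}}]\label{conj:GLLY}
Let $G$ be a connected triangle-free graph such that $\kappa(x,y)\ge\kappa_0>0$ for every edge $xy$. Then $|V(G)|\le 2^{2/\kappa_0}$.
\end{conj}

The proof of Theorem~\ref{thm:GLLY} shows that, if $d(x,z)=r$, then at least a fraction $r\kappa_0/2$ of the neighbors of $z$ are closer to $x$ than $z$ is. The test function used for this need not be Lipschitz in the presence of a $5$-cycle.

The best earlier bounds that we know for the graphs in Conjecture~\ref{conj:GLLY} come from the recent proofs of polynomial volume growth under nonnegative curvature by Bai, Cheng and Hua~\cite{BCH} and by Ding, Liu and Zhou~\cite{DLZ}. For instance, by~\cite[Theorem~2.1]{DLZ} a ball of radius $R$ in a nonnegatively curved graph of maximum degree $\Delta\ge2$ has at most $\binom{R+2\Delta-2}{2\Delta-2}$ vertices. The graphs in Conjecture~\ref{conj:GLLY} have maximum degree and diameter at most $2/\kappa_0$, so they have at most $(27/4)^{2/\kappa_0}$ vertices. The base $27/4$ can be lowered by keeping the curvature term in these arguments. However, the branching estimate in~\cite{BCH} is weaker by a factor of two for nonbipartite graphs, and we do not see how to reach the base $2$ in this way.

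\subsection*{Main results}

All graphs below have at least two vertices. Our first result is a comparison theorem of Bishop type, in which the volume of a set is the sum of its degrees.

\begin{thm}\label{thm:edges}
Let $G$ be a connected triangle-free graph such that $\kappa(x,y)\ge\kappa_0>0$ for every edge $xy$. Then, for every vertex $x$ and every integer $0\le r\le 2/\kappa_0$,
\[
\sum_{z:\,d(x,z)=r}d(z)\le\Delta(G)\binom{2/\kappa_0}{r}.
\]
Moreover, $e(G)\le\Delta(G)\,2^{2/\kappa_0-1}$, with equality if and only if $G\cong Q_d$ and $\kappa_0=2/d$ for some $d\ge1$.
\end{thm}

Theorem~\ref{thm:edges} gives Conjecture~\ref{conj:GLLY} up to the ratio of the maximum degree to the average degree. Our main result removes this factor.

\begin{restatable}{thm}{order}\label{thm:main}
Let $G$ be a connected triangle-free graph such that $\kappa(x,y)\ge\kappa_0>0$ for every edge $xy$. Suppose that $\kappa_0\le10^{-7}$, or $G$ is regular, or $\delta(G)\ge 4/(3\kappa_0)$. Then
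\[
|V(G)|\le 2^{2/\kappa_0},
\]
with equality if and only if $G\cong Q_d$ and $\kappa_0=2/d$ for some $d\ge1$.
\end{restatable}

When $\kappa_0>10^{-7}$, the maximum degree and the diameter are both less than $2\cdot10^7$. This gives the following.

\begin{cor}\label{cor:main}
Conjecture~\ref{conj:GLLY} holds for all but finitely many graphs.
\end{cor}

We do not prove the conjecture for the finitely many graphs that remain, and we have not tried to optimize the constant $10^{-7}$.

\subsection*{Outline of the proof}

The plan resembles that of Song~\cite{Song}. There, a test function of Lu and Wang~\cite{LuWang} turns positive curvature on an edge $xy$ into an expansion property between $N(x)$ and $N(y)$. A small set of vertices of extreme degree is set aside, and the other vertices are handled by double counting. Our proof has similar steps with a different test function, and our exceptional vertices have very small degree rather than very large degree.

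We first give the lemma of Lu and Wang a second side (Lemma~\ref{lem:two}) and apply it along a shortest path between $x$ and $z$, with one set pointing to each end. This shows that the fraction $r\kappa_0/2$ above is attained at one of the two ends, although we cannot say at which. That is enough, because the weighted number of shortest paths between $x$ and $z$ is symmetric in $x$ and $z$, so an induction can use whichever end is better (Lemma~\ref{lem:paths}). Theorem~\ref{thm:edges} follows.

To pass from edges to vertices, let $s=2/\kappa_0$ and write $2e(G)=s\,2^{s-T}$. We must show that the average degree is at least $s\,2^{-T}$. Vertices of small degree near a root $x$ reduce the number of shortest paths that start at $x$, and therefore force $T$ to be large (Lemma~\ref{lem:key}). We deduce that no vertex has many neighbors of very small degree, and that nearly all edges have both ends of degree at least $s/(1+0.55T)$. Charging each vertex of very small degree to its neighbors completes the proof.\medskip

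Section~\ref{sec:prelim} contains the local consequences of the curvature bound. Theorems~\ref{thm:edges} and~\ref{thm:main} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$, and $e(G)$, $\delta(G)$ and $\Delta(G)$ for the number of edges, the minimum degree and the maximum degree of $G$. The distance between $u$ and $v$ is $d(u,v)$, and $d(S,v):=\min_{u\in S}d(u,v)$ for a nonempty set $S$ of vertices.

In Sections~\ref{sec:prelim} and~\ref{sec:proof}, $G$ is a connected triangle-free graph with vertex set $V$ such that $\kappa(x,y)\ge\kappa_0>0$ for every edge $xy$. We set
\[
s:=\frac2{\kappa_0}\qquad\text{and}\qquad \rho(v):=\frac{s}{d(v)}\quad\text{for } v\in V .
\]
For $x,z\in V$, let $P_x(z):=\{v\in N(z)\mid d(x,v)=d(x,z)-1\}$. When $x$ has been chosen as a root and $v\in P_x(z)$, we call $v$ a \emph{parent} of $z$ and $z$ a \emph{child} of $v$.

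\subsection{Lin--Lu--Yau curvature}

A function $f\colon V\to\mathbb R$ is \emph{$1$-Lipschitz} if $|f(u)-f(v)|\le d(u,v)$ for all $u,v\in V$. Its Laplacian is $\Delta f(v):=\frac1{d(v)}\sum_{u\in N(v)}(f(u)-f(v))$. We use the curvature through the following formula.

\begin{thm}[M\"unch and Wojciechowski~\cite{MW}]\label{thm:MW}
If $xy$ is an edge, then $\kappa(x,y)$ is the infimum of $\Delta f(x)-\Delta f(y)$ over all $1$-Lipschitz functions $f$ with $f(y)-f(x)=1$.
\end{thm}

Let $f$ be an integer-valued $1$-Lipschitz function. We denote by $n_f^-(v)$, $n_f^0(v)$ and $n_f^+(v)$ the numbers of neighbors of $v$ at which $f$ equals $f(v)-1$, $f(v)$ and $f(v)+1$, respectively, and we let
\[
c_f(v):=\rho(v)\bigl(n_f^-(v)+\tfrac12n_f^0(v)\bigr).
\]
For the distance from a single vertex, the next lemma goes back to~\cite{LLY}. The distance from a set is used in a similar way in~\cite{DLZ}.

\begin{lem}\label{lem:one}
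Let $f$ be an integer-valued $1$-Lipschitz function, and let $w,z\in V$ satisfy $f(z)-f(w)=d(w,z)$. Then
\[
\rho(z)\bigl(n_f^+(z)+\tfrac12n_f^0(z)\bigr)\le s-c_f(w)-d(w,z).
\]
\end{lem}

\begin{proof}
The left side equals $s-c_f(z)$, and $c_f=\frac s2(1-\Delta f)$. Along a shortest path from $w$ to $z$, the function $f$ increases by one at each step. By Theorem~\ref{thm:MW}, at each step $\Delta f$ decreases by at least $2/s$, and so $c_f$ increases by at least one.
\end{proof}

\subsection{A two-sided test function}

The case $B=\emptyset$ of the next lemma is the triangle-free case of the lemma of Lu and Wang~\cite[Lemma~1]{LuWang}, in the quantitative form that appears in its proof in~\cite{Song}. A related function with four values, which requires the absence of $5$-cycles, is used in~\cite{GLLY}.

\begin{lem}\label{lem:two}
Let $xy$ be an edge. Let $A\subseteq N(x)\setminus\{y\}$ and $B\subseteq N(y)\setminus\{x\}$ be such that $d(a,b)\ge3$ for all $a\in A$ and $b\in B$. Let $A'$ consist of $x$ and the vertices of $N(y)$ with a neighbor in $A$, and let $B'$ consist of $y$ and the vertices of $N(x)$ with a neighbor in $B$. Then
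\[
\rho(y)\bigl(|A'|-|B|\bigr)-\rho(x)\bigl(|A|-|B'|\bigr)\ge2 .
\]
\end{lem}

\begin{proof}
Since $G$ is triangle-free, $N(x)$ and $N(y)$ are disjoint independent sets. The assumptions on $A$ and $B$ give $A\cap B'=A'\cap B=\emptyset$. For $u\in N(x)$ and $v\in N(y)$, define
\[
f(u):=\begin{cases}-1&\text{if }u\in A,\\ 1&\text{if }u\in B',\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad
f(v):=\begin{cases}0&\text{if }v\in A',\\ 2&\text{if }v\in B,\\ 1&\text{otherwise.}\end{cases}
\]
In particular $f(x)=0$ and $f(y)=1$.

We check that $f$ is $1$-Lipschitz on $N(x)\cup N(y)$, with distances measured in $G$. Two distinct vertices of the same neighborhood are at distance two, and their values differ by at most two. Now let $u\in N(x)$ and $v\in N(y)$, so that $u\neq v$ and $-1\le f(v)-f(u)\le3$. If the difference is $3$, then $u\in A$ and $v\in B$, and so $d(u,v)\ge3$. If it is $2$, then either $u\in A$ and $v\notin A'$, or $v\in B$ and $u\notin B'$. In both cases $u$ and $v$ are nonadjacent.

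Hence $w\mapsto\min\{f(u)+d(u,w)\mid u\in N(x)\cup N(y)\}$ is a $1$-Lipschitz extension of $f$ to $V$. By Theorem~\ref{thm:MW},
\[
\frac2s\le\Delta f(x)-\Delta f(y)=\frac{|B'|-|A|}{d(x)}-\frac{|B|-|A'|}{d(y)},
\]
and multiplying by $s$ proves the lemma.
\end{proof}

\begin{cor}\label{cor:local}
Let $xy$ be an edge.
\begin{enumerate}[(i)]
\item We have $\rho(x)\ge1$. In particular, $\Delta(G)\le s$.
\item If $B$ is the set of all $z\in N(y)\setminus\{x\}$ with $N(z)\cap N(x)=\{y\}$, then $\rho(y)|B|\le\rho(x)+\rho(y)$.
\item If $x$ has a neighbor $\ell\ne y$ of degree one, then $\rho(y)\ge\rho(x)+1$.
\end{enumerate}
\end{cor}

\begin{proof}
We apply Lemma~\ref{lem:two} three times. For (i), take $A=N(x)\setminus\{y\}$ and $B=\emptyset$. Since $|A'|\le d(y)$, we get $2\le s-\rho(x)(d(x)-2)=2\rho(x)$. For (ii), take $A=\emptyset$ and note that $|A'|=|B'|=1$. For (iii), take $A=\{\ell\}$ and $B=N(y)\setminus\{x\}$. Every vertex of $B$ is at distance two from $x$, and hence at distance three from $\ell$. Since $A'=\{x\}$ and $|B'|\le d(x)-1$, we get $2\le\rho(y)(2-d(y))-\rho(x)(2-d(x))=2\rho(y)-2\rho(x)$.
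\end{proof}

The following lemma is the main application of Lemma~\ref{lem:two}.

\begin{lem}\label{lem:ends}
For all $x,z\in V$, we have $\rho(z)|P_x(z)|+\rho(x)|P_z(x)|\ge2\,d(x,z)$.
\end{lem}

\begin{proof}
Let $x=z_0,z_1,\dots,z_r=z$ be a shortest path, and let
\[
\psi_i:=\rho(z_i)\bigl(|P_x(z_i)|-|P_z(z_i)|\bigr).
\]
Fix $0\le i<r$, and let $A:=P_x(z_i)$ and $B:=P_z(z_{i+1})$. If $a\in A$ and $b\in B$, then $r\le(i-1)+d(a,b)+(r-i-2)$, and so $d(a,b)\ge3$. Thus Lemma~\ref{lem:two} applies to the edge $z_iz_{i+1}$. Since $A'\subseteq P_x(z_{i+1})$ and $B'\subseteq P_z(z_i)$, it gives $\psi_{i+1}-\psi_i\ge2$. Summing over $i$ yields $\psi_r-\psi_0\ge2r$, which is the assertion because $P_x(x)=P_z(z)=\emptyset$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:edges} and~\ref{thm:main}}\label{sec:proof}

For $x,z\in V$ with $d(x,z)=r$, let
\[
k(x,z):=\frac1{r!}\sum\rho(z_0)\rho(z_1)\cdots\rho(z_r),
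\]
where the sum is over all shortest paths $x=z_0,\dots,z_r=z$. Then $k(x,z)=k(z,x)$ and $k(x,x)=\rho(x)$. Grouping the paths by their last edge gives
\begin{equation}\label{eq:rec}
k(x,z)=\frac{\rho(z)}{r}\sum_{v\in P_x(z)}k(x,v)\qquad\text{if } r\ge1 .
\end{equation}
The next lemma is a weighted version of the fact that two vertices at distance $r$ in a hypercube are joined by $r!$ shortest paths.

\begin{lem}\label{lem:paths}
For all $x,z\in V$, we have $k(x,z)\ge s/\Delta(G)\ge1$.
\end{lem}

\begin{proof}
The second inequality is Corollary~\ref{cor:local}(i). We prove the first by induction on $r=d(x,z)$, for all pairs simultaneously. It holds for $r=0$. Let $r\ge1$. Since $k$ is symmetric, by Lemma~\ref{lem:ends} we may assume that $\rho(z)|P_x(z)|\ge r$. The bound now follows from~\eqref{eq:rec} and the induction hypothesis.
\end{proof}

Fix a root $x$. We call a set $X\subseteq V$ \emph{closed} if it contains every parent of each of its vertices. For $z\in V$ and $X\subseteq V$, let
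\[
\ch(z,X):=\rho(z)\cdot|\{u\in X\mid u\text{ is a child of }z\}| .
\]
Lemma~\ref{lem:one} with $f=d(x,\cdot)$ and $w=x$ gives
\begin{equation}\label{eq:ch}
\ch(z,V)\le s-d(x,z)\qquad\text{for every }z\in V,
\end{equation}
and the inequality is strict if $z$ has a neighbor at the same distance from $x$. Our key lemma converts improvements of~\eqref{eq:ch} into a bound on the volume of $G$. An exponential random variable of rate $0$ is understood to be infinite.

\begin{lem}\label{lem:key}
Let $\emptyset=X_0\subseteq X_1\subseteq\dots\subseteq X_m=V$ be closed sets for the root $x$, and let $h_1,\dots,h_m\ge0$. Suppose that
\[
\ch(z,X_i)\le s-d(x,z)-h_i\qquad\text{whenever } 1\le i\le m \text{ and } z\in X_i\setminus X_{i-1}.
\]
Let $E_1,\dots,E_m$ be independent exponential random variables with rates $h_1,\dots,h_m$. Then
\[
\sum_{z\in V}\frac{k(x,z)}{\rho(z)}\le2^s\,\mathbb P(E_1+\dots+E_m>\ln2).
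\]
\end{lem}

\begin{proof}
Let $g(z):=k(x,z)/\rho(z)$. Then $g(x)=1$, and $d(x,z)\,g(z)=\sum_{v\in P_x(z)}\rho(v)g(v)$ by~\eqref{eq:rec}. Consider the polynomials $F_i(t):=\sum_{z\in X_i}g(z)\,t^{d(x,z)}$. Since $X_i$ is closed,
\begin{equation}\label{eq:deriv}
F_i'(t)=\sum_{v\in X_i}\ch(v,X_i)\,g(v)\,t^{d(x,v)} .
\end{equation}
We apply the hypothesis to $v\in X_i\setminus X_{i-1}$ and~\eqref{eq:ch} to $v\in X_{i-1}$. For $t\ge0$ and $1\le i\le m$, this gives
\[
(1+t)F_i'(t)\le sF_i(t)-h_i\bigl(F_i(t)-F_{i-1}(t)\bigr).
\]
Hence the functions $u_i(\tau):=e^{-s\tau}F_i(e^\tau-1)$, defined for $\tau\ge0$, satisfy
\[
u_0=0,\qquad u_i(0)\le1,\qquad u_i'\le-h_i(u_i-u_{i-1})\qquad(1\le i\le m).
\]
The functions $q_i(\tau):=\mathbb P(E_1+\dots+E_i>\tau)$ satisfy the same relations with equality. If $u_{i-1}\le q_{i-1}$, then $e^{h_i\tau}(u_i-q_i)$ is nonincreasing, and so $u_i\le q_i$. By induction, $F_m(1)=2^su_m(\ln2)\le2^sq_m(\ln2)$.
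\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Fix a root $x$. By~\eqref{eq:ch}, Lemma~\ref{lem:key} applies with $m=1$ and $h_1=0$, and we keep the notation of its proof. By Lemma~\ref{lem:paths}, $g(z)\ge d(z)/\Delta(G)$ for every $z$. Let $b_r$ be the coefficient of $t^r$ in $F_1$. Then $b_0=1$, and $(r+1)b_{r+1}\le(s-r)b_r$ by~\eqref{eq:ch} and~\eqref{eq:deriv}. Thus $b_r\le\binom sr$ for $0\le r\le s$, which proves the first assertion. Moreover,
\[
\frac{2e(G)}{\Delta(G)}\le\sum_{z\in V}g(z)\le2^s .
\]

Suppose that $2e(G)=\Delta(G)2^s$. Then both inequalities are equalities for every root $x$. The first gives $1=g(x)=d(x)/\Delta(G)$, so $G$ is regular and $|V|=2^s$. The second shows that the nonincreasing function $u_1$ is constant on $[0,\ln2]$, and so~\eqref{eq:ch} is an equality for every $z$. Therefore no edge has both ends at the same distance from $x$, and $G$ is bipartite. By Theorem~\ref{thm:GLLY}, $s$ is an integer and $G\cong Q_s$. Conversely, $e(Q_s)=s2^{s-1}$.
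\end{proof}

The next lemma provides the closed sets that we need. For a root $x$ and a nonempty set $Y\subseteq N(x)$, let
\[
X^+(Y):=\{z\in V\mid d(Y,z)>d(x,z)\}\qquad\text{and}\qquad X(Y):=\{z\in V\mid d(Y,z)\ge d(x,z)\}.
\]
Both sets are closed, since passing to a parent decreases $d(x,\cdot)$ by one and $d(Y,\cdot)$ by at most one. A vertex $z$ lies in $X(Y)$ if and only if no shortest path from $x$ to $z$ meets $Y$.

\begin{lem}\label{lem:sets}
Let $x$ be the root, and let $Y\subseteq N(x)$ be nonempty with $\rho(y)\ge\theta$ for all $y\in Y$. Let $z\in V$ and $r:=d(x,z)$.
\begin{enumerate}[(i)]
\item If $z\in X^+(Y)$, then $\ch(z,X^+(Y))\le s-r-\rho(x)|Y|$.
\item If $z\in X(Y)$, then $\ch(z,X(Y))\le s-r-\rho(x)|Y|/2$.
\item If $z\in X(Y)\setminus X^+(Y)$, then $\ch(z,X(Y))\le s-r-\theta/2$.
\item If $z\notin X(Y)$, then $\ch(z,V)\le s-r-(\theta-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
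Each part follows from Lemma~\ref{lem:one}. In each case $f$ is chosen so that it takes the value $f(z)+1$ on the children of $z$ that are being counted.

For (i), let $f:=d(Y,\cdot)$, which equals $d(x,\cdot)+1$ on $X^+(Y)$. Take $w=x$, and note that $c_f(x)\ge\rho(x)|Y|$.

For (ii) and (iii), let $f:=d(Y\cup\{x\},\cdot)$, which equals $d(x,\cdot)$ on $X(Y)$. In (ii), take $w=x$ and use $c_f(x)\ge\rho(x)|Y|/2$. In (iii), take $w\in Y$ with $d(w,z)=r$. Since $f(x)=f(w)=0$, we have $c_f(w)\ge\rho(w)/2\ge\theta/2$.

For (iv), let $f:=d(x,\cdot)$, and take $w\in Y$ with $d(w,z)=r-1$. Then $c_f(w)\ge\rho(w)\ge\theta$.
\end{proof}

We now turn to the main theorem, whose statement we recall.\order*

\begin{proof}
For regular graphs the theorem follows from Theorem~\ref{thm:edges}. If $s<2$, then $G\cong K_2$ by Corollary~\ref{cor:local}(i), so we may assume that $s\ge2$. Let $n:=|V|$. For $S\subseteq V$, let
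\[
w(S):=\sum_{v\in S}\frac1{\rho(v)}=\frac1s\sum_{v\in S}d(v),\qquad\text{and let}\quad W:=w(V).
\]

\noindent\textbf{Case 1: $\delta(G)\ge2s/3$.}
Let $\sigma_v:=1/\rho(v)$, so that $2/3\le\sigma_v\le1$. Let $m_r$ be the sum of $\sigma_x\sigma_z$ over all ordered pairs $(x,z)$ with $d(x,z)=r$. By Lemma~\ref{lem:ends}, the symmetry between $x$ and $z$, and~\eqref{eq:ch},
\[
(r+1)m_{r+1}\le\sum_{d(x,z)=r+1}\sigma_x|P_x(z)|=\sum_{d(x,v)=r}\sigma_x\sigma_v\ch(v,V)\le(s-r)m_r ,
\]
where $\ch(v,V)$ refers to the root $x$. Hence the polynomial $M(t):=m_1/s+\sum_{r\ge1}m_rt^r$ satisfies $(1+t)M'(t)\le sM(t)$ for $t\ge0$, and so $M(1)\le2^sm_1/s$. We also have $m_0=\sum_v\sigma_v^2$, and $m_1\le\sum_vd(v)\sigma_v^2=s\sum_v\sigma_v^3$ because $2\sigma_x\sigma_z\le\sigma_x^2+\sigma_z^2$. Therefore
\[
W^2=\sum_{r\ge0}m_r\le\sum_{v\in V}\bigl(\sigma_v^2+(2^s-1)\sigma_v^3\bigr).
\]
For $2/3\le\sigma\le1$ we have $(2^s-1)(\sigma^2+\sigma-1)\ge3\cdot\frac19\ge1-\sigma$, and so
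\[
\sigma^2+(2^s-1)\sigma^3=2^s(2\sigma-1)+(1-\sigma)\bigl(1-\sigma-(2^s-1)(\sigma^2+\sigma-1)\bigr)\le2^s(2\sigma-1).
\]
It follows that $W^2\le2^s(2W-n)\le2^sW^2/n$, that is, $n\le2^s$. If $n=2^s$, then $W=n$. In this case $G$ is $s$-regular, and $G\cong Q_s$ by Theorem~\ref{thm:edges}.\medskip

\noindent\textbf{Case 2: $\delta(G)<2s/3$ and $s\ge2\cdot10^7$.}
We show that $n<2^s$. Suppose instead that $n\ge2^s$, and define $T$ by
\[
W=2^{s-T}.
\]
Since $n\le sW$, we have $T\le\log_2s$. By Lemma~\ref{lem:paths}, whenever the hypothesis of Lemma~\ref{lem:key} holds for some root, we have
\begin{equation}\label{eq:T}
2^{-T}\le\mathbb P(E_1+\dots+E_m>\ln2).
\end{equation}

\begin{claim}\label{cl:T}
$T>1/15$.
\end{claim}

\begin{proof}
Choose $y$ with $\rho(y)>3/2$, and take a neighbor $x$ of $y$ as the root. By Lemma~\ref{lem:sets}(ii) and (iv) and the bound $\rho(x)\ge1$, Lemma~\ref{lem:key} applies to $X(\{y\})\subseteq V$ with $h_1=h_2=1/2$. By~\eqref{eq:T},
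\[
2^{-T}\le2^{-1/2}\Bigl(1+\frac{\ln2}2\Bigr)<0.953<2^{-1/15}.\qedhere
\]
\end{proof}

Let $a:=1.1\,T$ and $K:=a+40$. Note that $2K<s$, because $T\le\log_2s$.

\begin{claim}\label{cl:rates}
The hypothesis of Lemma~\ref{lem:key} does not hold, for any root, with $m=3$ and with rates $a,K,K$ in any order.
\end{claim}

\begin{proof}
Let $E,E',E''$ be independent exponential random variables with rates $a,K,K$. Since $\mathbb P(E>\tau)\le e^{-a\tau}$ for every real $\tau$, conditioning on $E'$ and $E''$ gives
\[
\mathbb P(E+E'+E''>\ln2)\le2^{-a}\,\mathbb E\,e^{a(E'+E'')}=2^{-a}\Bigl(\frac K{K-a}\Bigr)^2\le2^{-a}e^{a/20}.
\]
The right side is less than $2^{-T}$, because $T>0$ and $1.1/20<0.1\ln2$. This contradicts~\eqref{eq:T}.
\end{proof}

For $S\subseteq V$ and $v\in V$, let $D_S(v):=\rho(v)|N(v)\cap S|$, so that $D_S(v)\le s$. Counting the adjacent pairs $(v,y)$ with $y\in S$ in two ways gives $\sum_{v\in V}D_S(v)/\rho(v)=s\,w(S)$. Hence, for $c\ge0$ and $S,S'\subseteq V$,
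\begin{equation}\label{eq:double}
\text{if } D_S(v)\le c\text{ for all }v\notin S',\quad\text{then}\quad w(S)\le\frac cs\,W+w(S').
\end{equation}
We consider two sets of vertices of small degree,
\[
U:=\{v\in V\mid\rho(v)>2K\}\qquad\text{and}\qquad Z:=\{v\in V\mid\rho(v)>1+a/2\}.
\]
Then $U\subseteq Z$, and $U$ contains every vertex of degree one.

\begin{claim}\label{cl:U}
$D_U(x)<a$ for every $x\in V$. Consequently, $w(U)\le aW/s$.
\end{claim}

\begin{proof}
Suppose that $D_U(x)\ge a$. Take $x$ as the root, and let $Y:=N(x)\cap U$. By Lemma~\ref{lem:sets}(i), (iii) and (iv) with $\theta=2K$, the sets $X^+(Y)\subseteq X(Y)\subseteq V$ satisfy the hypothesis of Lemma~\ref{lem:key} with rates $a,K,K$, contrary to Claim~\ref{cl:rates}. The bound on $w(U)$ follows from~\eqref{eq:double}.
\end{proof}

\begin{claim}\label{cl:Z}
$w(Z)\le13KW/s$.
\end{claim}

\begin{proof}
Let $R:=\{y\in V\setminus U\mid D_Z(y)\ge9K\}$. We first show that $D_R(x)<2K$ for every $x\notin U$. Suppose that this fails for some $x\notin U$. Take $x$ as the root, and let $Y:=N(x)\cap R$. For $y\in Y$, let $Z_y$ be the set of vertices in $(N(y)\cap Z)\setminus\{x\}$ that have at least two common neighbors with $x$. By Corollary~\ref{cor:local}(ii) and the bounds $\rho(x),\rho(y)\le2K$,
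\[
\rho(y)|Z_y|\ge D_Z(y)-\rho(y)-\bigl(\rho(x)+\rho(y)\bigr)\ge3K .
\]
Let $Z^*:=\bigcup_{y\in Y}Z_y$. As $G$ is triangle-free, every vertex of $Z^*$ is at distance two from $x$.

Let $X_1:=X(Y)$, let $X_2$ be the set of vertices $z$ such that no shortest path from $x$ to $z$ meets $Z^*$, and let $X_3:=V$. These sets are closed. Moreover $X_1\subseteq X_2$, since a shortest path from $x$ that meets $Z_y$ can be rerouted through $y$. Let $z\in V$ and $r:=d(x,z)$. There are three possibilities.

If $z\in X_1$, then $\ch(z,X_1)\le s-r-K$ by Lemma~\ref{lem:sets}(ii).

If $z\in X_2\setminus X_1$, choose $y\in Y$ with $d(y,z)=r-1$, and let $f:=d(Z_y\cup\{y\},\cdot)$. Every $u\in X_2$ satisfies $d(Z_y,u)\ge d(x,u)-1$, and so $f(u)\ge d(x,u)-1$. Thus $f(z)=r-1$, and $f(u)=r$ for every child $u$ of $z$ in $X_2$. Since $c_f(y)\ge\rho(y)|Z_y|/2\ge K+1$, Lemma~\ref{lem:one} gives $\ch(z,X_2)\le s-(K+1)-(r-1)=s-r-K$.

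If $z\notin X_2$, choose $v\in Z^*$ with $d(v,z)=r-2$, and let $f:=d(x,\cdot)$. The vertex $v$ has at least two parents, so $c_f(v)\ge2\rho(v)>2+a$. Lemma~\ref{lem:one} gives $\ch(z,V)\le s-r-a$.

Thus the hypothesis of Lemma~\ref{lem:key} holds with rates $K,K,a$, contrary to Claim~\ref{cl:rates}. This proves that $D_R(x)<2K$ for every $x\notin U$. By~\eqref{eq:double}, $w(R)\le2KW/s+w(U)$. Since $D_Z(y)<9K$ for every $y\notin R\cup U$, a second application of~\eqref{eq:double}, together with Claim~\ref{cl:U}, yields
\[
w(Z)\le\frac{9K}sW+w(R)+w(U)\le\frac{11K+2a}s\,W\le\frac{13K}s\,W.\qedhere
\]
\end{proof}

We now charge each vertex of $U$ in equal parts to its neighbors. By Claim~\ref{cl:U}, a vertex $v$ with a neighbor in $U$ satisfies $\rho(v)\le D_U(v)<a$, and so $v\notin U$. Therefore
\begin{equation}\label{eq:n}
n=\sum_{v\notin U}\frac{\varphi(v)}{\rho(v)},\qquad\text{where}\quad\varphi(v):=\rho(v)\Bigl(1+\sum_{u\in N(v)\cap U}\frac1{d(u)}\Bigr).
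\end{equation}
For every $v\notin U$ we have $\varphi(v)\le\rho(v)+D_U(v)\le3K$. Let $Z':=\{v\in V\mid N(v)\subseteq Z\}$. The degree sum of $Z'$ is at most that of $Z$, and so $w(Z\cup Z')\le26KW/s$ by Claim~\ref{cl:Z}.

\begin{claim}\label{cl:phi}
$\varphi(v)\le2^T-0.14\,T$ for every $v\notin Z\cup Z'$.
\end{claim}

\begin{proof}
If $v$ has no neighbor in $U$, then $\varphi(v)=\rho(v)\le1+0.55\,T$, and the claim follows from $2^T\ge1+T\ln2$.

Suppose that $v$ has a neighbor in $U$, so that $\rho(v)<a$. If no neighbor of $v$ has degree one, then $\varphi(v)\le\rho(v)+D_U(v)/2<3a/2$. Otherwise, $v$ has a neighbor of degree one, which lies in $Z$. Since $v\notin Z'$, it also has a neighbor $y\notin Z$. By Corollary~\ref{cor:local}(iii), $\rho(v)\le\rho(y)-1\le a/2$, and again $\varphi(v)\le\rho(v)+D_U(v)<3a/2$. Finally, $3a/2=1.65\,T$, while $2^T\ge eT\ln2>1.88\,T$.
\end{proof}

By~\eqref{eq:n} and Claim~\ref{cl:phi},
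\[
n\le(2^T-0.14\,T)\,W+3K\cdot\frac{26K}s\,W=2^s-\Bigl(0.14\,T-\frac{78K^2}s\Bigr)W .
\]
Since $n\ge2^s$ and $1/15<T\le\log_2s$, it follows that
\[
s\le558\,\frac{K^2}T=558\Bigl(1.21\,T+88+\frac{1600}T\Bigr)<676\log_2s+1.35\cdot10^7 .
\]
This is false for $s\ge2\cdot10^7$. Hence $n<2^s$ in Case~2, and Theorem~\ref{thm:main} is proved.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

By Theorems~\ref{thm:GLLY} and~\ref{thm:main}, a counterexample to Conjecture~\ref{conj:GLLY} would be irregular, would contain a $5$-cycle, and would satisfy $\kappa_0>10^{-7}$ and $\delta(G)<4/(3\kappa_0)$. Our proof needs $s$ to be large so that the set $Z$ in Claim~\ref{cl:Z} is negligible. More careful estimates would lower the threshold, but we do not see how they could remove it.

For graphs with no $C_3$ or $C_5$, the argument in~\cite{GLLY} starts from a vertex of minimum degree, and bounds $e(G)$ in terms of $\delta(G)$. The maximum degree appears in Theorem~\ref{thm:edges} because the induction in Lemma~\ref{lem:paths} may shorten a path from either end, so that we cannot control the vertex at which it stops. A positive answer to the following question would settle the remaining cases of Conjecture~\ref{conj:GLLY}.

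\begin{prob}
Let $G$ be a connected triangle-free graph such that $\kappa(x,y)\ge\kappa_0>0$ for every edge $xy$. Is it true that $e(G)\le\delta(G)\,2^{2/\kappa_0-1}$?
\end{prob}

It would be enough to show that each of the two terms in Lemma~\ref{lem:ends} is at least $d(x,z)$. Then~\eqref{eq:rec} would give $k(x,z)\ge\rho(x)$ for all $x$ and $z$, and Lemma~\ref{lem:key} could be applied at a root of minimum degree.

\begin{thebibliography}{99}

\bibitem{BCH} S. Bai, H. Cheng and B. Hua, Bounded-degree graphs with nonnegative Ollivier--Ricci curvature have polynomial volume growth, arXiv:2612.08697.

\bibitem{BRT} B. Benson, P. Ralli and P. Tetali, Volume growth, curvature, and Buser-type inequalities in graphs, \emph{Int. Math. Res. Not. IMRN} (2021), no.~22, 17091--17139.

\bibitem{BC} R. L. Bishop and R. J. Crittenden, \emph{Geometry of Manifolds}, Academic Press, New York, 1964.

\bibitem{DLZ} Y. Ding, S. Liu and C. Zhou, A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature, arXiv:2612.15157.

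\bibitem{ES} L. Esperet and J. Semaan, Positive Lin--Lu--Yau curvature, planar graphs, and forbidden minors, arXiv:2610.10307.

\bibitem{GLLY} E. G. K. M. Gamlath, X. Liu, L. Lu and X. Yuan, A tight bound on $\{C_3,C_5\}$-free connected graphs with positive Lin--Lu--Yau Ricci curvature, arXiv:2312.16593.

\bibitem{LLY} Y. Lin, L. Lu and S.-T. Yau, Ricci curvature of graphs, \emph{Tohoku Math. J.} (2) 63 (2011), 605--627.

\bibitem{LuWang} L. Lu and Z. Wang, On the size of planar graphs with positive Lin--Lu--Yau Ricci curvature, arXiv:2010.03716.

\bibitem{MW} F. M\"unch and R. K. Wojciechowski, Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds, \emph{Adv. Math.} 356 (2019), 106759.

\bibitem{Ollivier} Y. Ollivier, Ricci curvature of Markov chains on metric spaces, \emph{J. Funct. Anal.} 256 (2009), 810--864.

\bibitem{OllivierSurvey} Y. Ollivier, A survey of Ricci curvature for metric spaces and Markov chains, in \emph{Probabilistic Approach to Geometry}, Adv. Stud. Pure Math. 57, Math. Soc. Japan, Tokyo, 2010, 343--381.

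\bibitem{Paeng} S.-H. Paeng, Volume and diameter of a graph and Ollivier's Ricci curvature, \emph{European J. Combin.} 33 (2012), 1808--1819.

\bibitem{Song} Z.-X. Song, On the maximum degree and order of $K_t$-minor-free graphs with positive Lin--Lu--Yau curvature, arXiv:2610.08706.

\end{thebibliography}

\end{document}
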